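\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{{\cal L}}
\newcommand{\jl}{\langle\lambda\rangle}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\bf Cauchy's integral formula and the periodic NLS anomalous waves\\
with several unstable modes}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A small periodic perturbation of the constant background of the focusing Nonlinear Schr\"odinger (NLS) equation generates recurrent anomalous waves. Grinevich and Santini found, by the finite gap method, that for a generic perturbation of size $\eps$ the time axis splits into intervals on which the solution is, up to $O(\eps^p)$, an explicit multi-soliton solution of Akhmediev type. We give a short proof of their theorem, by applying Cauchy's formula in the plane to one component of the exact Bloch function. No finite gap approximation, Abelian integrals or theory of Riemann theta functions are needed. The proof includes all the stable modes, and bounds the error by $C(\eps^p+\eps t/|\log\eps|)$ for all $t\ge0$ and $0<p\le1$.
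\end{abstract}

\section{Introduction}

The focusing Nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+2|u|^2u=0
\end{equation}
governs the envelope of weakly nonlinear wave trains in deep water and in Kerr media. Its solution $e^{2it}$ amplifies perturbations of wave number $0<|k|<2$ \cite{BF,Zakharov}. This modulation instability produces coherent structures of order one, called anomalous waves (AWs). The equation is integrable \cite{ZS}. Its basic periodic AWs are the Akhmediev breather \cite{AEK} and the multi-mode versions found by Its, Rybin and Sall \cite{IRS}.

The periodic Cauchy problem of the AWs is (\ref{NLS}) with the initial condition
\begin{equation}\label{data}
u(x,0)=1+\eps v(x),\qquad v(x)=\sum_{j\ne0}c_je^{ik_jx},\qquad k_j=\frac{2\pi j}{L},
\end{equation}
where $v$ is smooth, $0<\eps\ll1$ and $L/\pi\notin\ZZ$. There are $N=\lfloor L/\pi\rfloor$ unstable modes.

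Tracy and Chen \cite{TC} approached this problem through the finite gap method \cite{Novikov,IK}. Grinevich and Santini expressed the solution through elementary functions of the data, first for one unstable mode \cite{GS1} and then for any $N$ \cite[Theorem 2]{GS}. They close the stable gaps, compute the periods, Riemann constants and Abel map of the resulting curve of genus $2N$, and truncate its theta series. The closing of the gaps is justified there by the linear stability of the corresponding modes, without an error estimate. Matched asymptotic expansions \cite{GS2} are more elementary, but for $N>1$ they need special data. See \cite{Grinevich,CS} for later accounts, and \cite{Kodama} for the truncation of nearly degenerate theta series. To our knowledge, \cite{GS} remains the only derivation for generic data and arbitrary $N$.

In this paper we prove the theorem of \cite{GS} by studying a single holomorphic function $g$ on a plane with holes. It is a component of the exact Bloch function divided by an explicit factor, and $g(\infty)$ gives $u$.

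\textbf{Step 1. The stable modes.} They lie in discs of total perimeter $O(\eps)$ centered on the real axis, where the time evolution of the Bloch function is unitary. The length of these contours makes their share in Cauchy's formula negligible.

\textbf{Step 2. The unstable modes.} The remaining holes come in $2N$ pairs, each joined by an annulus. A Laurent expansion shows that $g$ behaves as if it had a simple pole in one hole, with residue proportional to its value in the other.

\textbf{Step 3. A linear system.} By Cauchy's formula, $g$ is then close to a rational function. Its residues solve a linear system with a Cauchy matrix, whose determinants are the sums defining the Akhmediev solution.

\begin{remark}
The tools have well known precedents. Rational Baker--Akhiezer functions with conditions at pairs of points are a classical source of solitons, developed by Krichever and others (see \cite{Taimanov}). Annular coordinates were combined with the Cauchy kernel of the degenerate curve by Grushevsky, Krichever and Norton \cite{GKN}. Infinite gap Bloch functions were treated in the spectral plane by McLaughlin and Nabelek \cite{MN}. Rational factors with a jumping integer exponent appear in the work of Bertola and Lee \cite{BL}. The positivity argument of Section \ref{sec:linear} is a vanishing lemma of the kind used in \cite{Zhou}. The first order formulas for the gaps are those of \cite{GS1}. We prove what we need from all of these.
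\end{remark}

Section \ref{sec:results} states the theorem. Section \ref{sec:periodic} estimates the monodromy matrix. Sections \ref{sec:bloch}, \ref{sec:unstable} and \ref{sec:linear} prepare the three steps, and Section \ref{sec:proof} puts them together.

\section{Results}\label{sec:results}

\subsection{The theorem}

The statement uses the following quantities, taken from \cite{GS}.

\noindent 1. For $1\le j\le N$, let $\phi_j=\arccos(k_j/2)\in(0,\pi/2)$, $\sigma_j=2\sin2\phi_j$, and
\[
\alpha_j=e^{-i\phi_j}\overline{c_j}-e^{i\phi_j}c_{-j},\qquad
\beta_j=e^{i\phi_j}\overline{c_{-j}}-e^{-i\phi_j}c_j .
\]
The data are \emph{generic} if all $\alpha_j\beta_j\ne0$. Otherwise the formulas below are undefined.

\noindent 2. Put $(\hat\phi_j,\hat\alpha_j,\varrho_j)=(\phi_j,\alpha_j,\sqrt{\alpha_j\beta_j})$ and
$(\hat\phi_{j+N},\hat\alpha_{j+N},\varrho_{j+N})=(-\phi_j,\overline{\beta_j},\overline{\varrho_j})$, with $\Re\varrho_j\ge0$. Define the $2N\times2N$ matrix $B=(b_{jk})$ and the vectors $\vec z_\pm$ by
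\begin{gather*}
b_{jj}=2\log\frac{\eps\varrho_j}{|4\sin2\hat\phi_j\cos\hat\phi_j|},\qquad
b_{jk}=2\log\left|\frac{\sin\frac12(\hat\phi_j-\hat\phi_k)}{\cos\frac12(\hat\phi_j+\hat\phi_k)}\right|\quad(j\ne k),\\
(\vec z_-)_j=\frac{i\pi}2-\log\frac{\hat\alpha_j}{\varrho_j}+2ix\cos\hat\phi_j-2t\sin2\hat\phi_j,\qquad
(\vec z_+)_j=(\vec z_-)_j-i\pi-2i\hat\phi_j .
\end{gather*}

\noindent 3. Let $\vec w=(\Re B)^{-1}\Re\vec z_-=\vec w^{(0)}+t\vec w^{(1)}$. Exchanging $j$ with $j+N$ for all $j$ preserves $\Re B$ and reverses $\Re\vec z_-$, so $w_{j+N}=-w_j$. Since $\Re B=2\log\eps\cdot{\rm Id}+O(1)$,
\begin{equation}\label{w}
w_j^{(0)}=O(|\log\eps|^{-1}),\qquad w_j^{(1)}=\frac{\sigma_j}{2|\log\eps|}+O(|\log\eps|^{-2}),\qquad j\le N.
\end{equation}
For $j\le N$ write $m_j=\lfloor w_j\rfloor$ and $\{w_j\}=w_j-m_j$.

\noindent 4. Given a status vector $st\in\{0,1,2\}^N$, put
\[
h_j=-h_{j+N}=m_j+\frac{st_j}2,\qquad \Phi=2\sum_{j=1}^Nh_j\phi_j,\qquad J=\{j,\,j+N:\ st_j=1\},
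\]
and define
\begin{equation}\label{ust}
\begin{gathered}
u_{st}=e^{2it+2i\Phi}\,\frac{\hat\theta(\vec z_+-B\vec h)}{\hat\theta(\vec z_--B\vec h)},\\
\hat\theta(\vec z)=\sum_{\hat n\in\{\pm1\}^J}\exp\Big(\frac18\sum_{j,k\in J,\ j\ne k}b_{jk}\hat n_j\hat n_k+\frac12\sum_{j\in J}\hat n_jz_j\Big).
\end{gathered}
\end{equation}
For fixed $\vec h$, this is the ${\cal N}$-soliton solution of Akhmediev type, ${\cal N}=|J|/2$. It is an exact solution of (\ref{NLS}), $L$-periodic in $x$ and localized in time over the background \cite{IRS}. This classical fact identifies the approximant and plays no part in our estimates.

\noindent 5. For an accuracy exponent $0<p\le1$, the status at time $t$ is
\[
st_j(t)=0\ \text{ if }\{w_j\}<\tfrac{1-p}2,\qquad st_j(t)=2\ \text{ if }\{w_j\}>\tfrac{1+p}2,\qquad st_j(t)=1\ \text{ otherwise.}
\]

\begin{definition}
Start from $st=(1,\dots,1)$ and switch off the $j$-th mode, by resetting $st_j$ to $0$ if $\{w_j\}\le\frac12$, and to $2$ otherwise. The maximum over $x$ of the modulus of the change in $u_{st}$ is the \emph{contribution} of that mode. The mode is \emph{$p$-visible} if its contribution has order at least $\eps^p$.
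\end{definition}

\begin{theorem}\label{main}
Let $u$ solve (\ref{NLS}), (\ref{data}) with generic data, and let $0<p\le1$. There is a constant $C$, depending only on $L$ and $v$, such that the following holds for all sufficiently small $\eps$.

i) The contribution of the $j$-th mode lies between $C^{-1}$ and $C$ times $\eps^{|1-2\{w_j\}|}$. Thus the mode is $p$-visible iff $st_j(t)=1$.

ii) For $p<1$, the $j$-th mode appears and disappears, respectively, at the positive times
\begin{equation}\label{times}
t^{(j)}_{2n-1}=\frac{\frac{1-p}2+n-1-w_j^{(0)}}{w_j^{(1)}},\qquad
t^{(j)}_{2n}=\frac{\frac{1+p}2+n-1-w_j^{(0)}}{w_j^{(1)}},\qquad n\ge1 .
\end{equation}
It is alternately visible for a time $p/w_j^{(1)}$ and invisible for a time $(1-p)/w_j^{(1)}$. For $p=1$ it is always visible. In both cases the positive numbers among (\ref{times}) divide $[0,\infty)$ into intervals $I$, inside which $st(t)$ and $\vec h$ are constant. Hence $u_{st(t)}$ is, on $I$, a single ${\cal N}(I)$-soliton solution $u_I$, formed by the visible modes.

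iii) For every such interval $I$, all $t\in I$ and all $x$,
\begin{equation}\label{error}
|u(x,t)-u_I(x,t)|\le C\Big(\eps^p+\frac{\eps t}{|\log\eps|}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2 of \cite{GS} asserts an error $O(\eps^p)$ on a finite interval $[0,T_0]$. Estimate (\ref{error}) gives this uniformly for $T_0=O(\eps^{p-1}|\log\eps|)$. This range contains any fixed number of recurrences, also when $p=1$. In the arXiv version of \cite{GS} the linear term of $\hat\theta$ is printed as $\pi i\sum\hat n_j\hat Z_j$. There $\hat Z_\pm$ has to be read as $(\vec z_\pm-B\vec h)/2\pi i$, in agreement with Section 7 of that paper.
\end{remark}

\subsection{A multiplicative form of the soliton formula}

For $j\le N$ put
\[
P_j=-P_{j+N}=e^{i\phi_j},\qquad
(\alpha_{j+N},\beta_{j+N},\sigma_{j+N},m_{j+N})=(\overline{\alpha_j},\overline{\beta_j},\sigma_j,m_j),
\]
and for $j\le2N$ put $Q_j=-1/P_j$, $\ell_j=(P_j+Q_j)/2$, $\mu_j=(P_j-Q_j)/2$. The $4N$ points $P_j,Q_j$ are distinct and not real. Let $D={\rm diag}(1,\dots,1,-1,\dots,-1)$, with $N$ entries of each sign. By substitution, the numbers $A_{jk}=\exp((DBD)_{jk})$ and $X_j=\exp(\frac12b_{jj}-(D\vec z_-)_j+(DBD\vec m)_j)$ are
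\begin{equation}\label{AX}
\begin{gathered}
A_{jk}=-\Big(\frac{P_j-P_k}{1+P_jP_k}\Big)^2\quad(j\ne k),\qquad
A_{jj}=-\frac{\eps^2\alpha_j\beta_j}{64\ell_j^2\mu_j^4},\\
X_j=\frac{\eps\alpha_j}{8\ell_j\mu_j^2}\,e^{-2i\mu_jx+\sigma_jt}\prod_{k=1}^{2N}A_{jk}^{m_k}.
\end{gathered}
\end{equation}
We have $X_{j+N}=\overline{X_j}$. Since $\Re\vec z_-=(\Re B)\vec w$ and $\vec w-D\vec m$ is bounded,
\begin{equation}\label{size}
\log|X_j|=(1-2\{w_j\})\log\eps+O(1),\qquad j\le N,
\end{equation}
uniformly in $x$ and $t$.

The vector with components $Y_j=X_j/(1+|X_j|)$ belongs to the compact convex set ${\cal Y}=\{Y\in\CC^{2N}:|Y_j|\le1,\ Y_{j+N}=\overline{Y_j}\}$. On this set define
\[
\tau_-(Y)=\sum_{S\subset\{1,\dots,2N\}}\ \prod_{j\in S}Y_j\prod_{j\notin S}(1-|Y_j|)\prod_{j,k\in S,\ j<k}A_{jk}.
\]
Let $\tau_+$ be the same sum with the extra factor $\prod_{j\in S}(-P_j^2)$, and let ${\cal R}=\tau_+/\tau_-$. Then
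\begin{equation}\label{mult}
u_{st}=e^{2it+i\Phi_0}\,{\cal R}(Y^{st}),\qquad \Phi_0=4\sum_{j=1}^Nm_j\phi_j,
\end{equation}
where $Y^{st}\in{\cal Y}$ has components $Y_j^{st}=0,\ Y_j,\ Y_j/|Y_j|$ for $st_j=0,1,2$, respectively.

To check this, put $\Theta_\pm(\vec n)=\exp(\frac12\vec n\cdot B\vec n+\vec n\cdot\vec z_\pm)$ and let $\vec n=-\vec h+\hat n/2$, with $\hat n_j=0$ outside $J$. Then $u_{st}=e^{2it}\sum\Theta_+(\vec n)/\sum\Theta_-(\vec n)$, because the factors independent of $\hat n$ cancel, except for $e^{-\vec h\cdot(\vec z_+-\vec z_-)}=e^{2i\Phi}$. These $\vec n$ are the vectors $-D(\vec m+{\bf 1}_S)$, where $S$ contains neither of $j,j+N$ if $st_j=0$, and both if $st_j=2$. Now (\ref{mult}) follows from
\[
\frac{\Theta_-(\vec n)}{\Theta_-(-D\vec m)}=\prod_{j\in S}X_j\prod_{j,k\in S,\ j<k}A_{jk},\qquad
\frac{\Theta_+(\vec n)}{\Theta_-(\vec n)}=e^{i\Phi_0}\prod_{j\in S}(-P_j^2).
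\]

\textbf{Conventions.} Unless stated otherwise, constants depend only on $L$, $\|v\|_{C^2}$ and $\min_j|\alpha_j\beta_j|$. Translating $v$ by $x$ multiplies $\alpha_j$ by $e^{-2i\mu_jx}$ and $\beta_j$ by $e^{2i\mu_jx}$. By (\ref{AX}), it is therefore enough to prove (\ref{error}) at $x=0$. We put
\[
\eta=\eps\Big(1+\frac t{|\log\eps|}\Big),\qquad\text{so that}\qquad \eps|m_j|+\eps^2t=O(\eta).
\]
In Sections \ref{sec:bloch} and \ref{sec:unstable} we assume $\eta\le\eta_0$, where $\eta_0$ is a small constant.

\section{The periodic problem for the focusing NLS equation}\label{sec:periodic}

Smooth periodic data give a global smooth solution of (\ref{NLS}), with conserved mass and energy \cite{Bourgain}. These bound the $H^1$ norm, so $|u|\le C$ for all $x,t$. Put $q=e^{-2it}u$. Equation (\ref{NLS}) is the compatibility condition \cite{ZS} of $\psi_x=U\psi$ and $\psi_t=V\psi$, where
\[
U=\begin{pmatrix}-i\lambda&iq\\ i\bar q&i\lambda\end{pmatrix},\qquad
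V=2\lambda U+\begin{pmatrix}i(|q|^2-1)&-q_x\\ \bar q_x&-i(|q|^2-1)\end{pmatrix}.
\]
Let $M(\lambda,t)$ be the transfer matrix of the first equation from $x=0$ to $x=L$. Let $F(\lambda,t)$ be that of the second equation, at $x=0$, from time $0$ to time $t$. Both are entire in $\lambda$ and have determinant $1$. Compatibility and periodicity give
\begin{equation}\label{Lax}
M(\lambda,t)F(\lambda,t)=F(\lambda,t)M(\lambda,0).
\end{equation}
For real $\lambda$ the matrices $U,V$ are skew-Hermitian. So $\tr M$ is real on $\RR$ and, with $\jl=1+|\lambda|$, the Hermitian part of $V$ is $O(\jl|\Im\lambda|)$. Hence
\begin{equation}\label{F}
\|F(\lambda,t)\|\le\exp\big(C\jl\,|\Im\lambda|\,t\big).
\end{equation}

Put $\omega^2=\lambda^2+L^{-1}\int_0^L|q|^2dx=\lambda^2+1+O(\eps^2)$, which is independent of $t$, and
\[
\Sigma(\lambda)=\frac{\sin\omega L}{\omega},\qquad \LL(\lambda,t)=\frac{M-\frac12\tr M}{\Sigma}.
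\]
The zeros of the entire function $\Sigma$ are the points $\pm\lambda_n$ where $\omega^2=(\pi n/L)^2$, $n\ge1$. They are simple and uniformly separated, since $L/\pi\notin\ZZ$. For $n\le N$ they are the points $\ell_j+O(\eps^2)$, and for $n>N$ they are real. Let $d(\lambda)$ be the minimum of $1$ and the distance from $\lambda$ to these zeros.

\begin{lemma}\label{lem:mon}
We have $\LL-U|_{x=0}=O(1/(\jl d))$, with a constant that may depend on the solution and is locally bounded in $t$. At $t=0$ we have the uniform bound $\LL-U|_{x=0}=O(\eps/(\jl d))$.
\end{lemma}

\begin{proof}
We use the usual diagonalization for large $\lambda$ (cf.\ \cite{FT}). Replace $\bar q$ by an independent periodic function $r$, and write $U=-i\lambda\varsigma+{\cal Q}$, with $\varsigma={\rm diag}(1,-1)$. The periodic matrix $Z=1+\varsigma{\cal Q}/(2i\lambda)+{\cal Q}_x/(4\lambda^2)$ satisfies
\[
Z^{-1}(UZ-Z_x)=-i\Big(\lambda+\frac{qr}{2\lambda}\Big)\varsigma+O(\lambda^{-2}),\qquad
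-iZ\varsigma Z^{-1}=\frac U\omega+O(\lambda^{-2}).
\]
By Gronwall's inequality, $M=Z(0)e^{-i\omega L\varsigma}Z(0)^{-1}+O(\lambda^{-2}e^{L|\Im\lambda|})$. Thus
\[
M=\cos\omega L+\Sigma\,U|_{x=0}+O(\jl^{-2}e^{L|\Im\lambda|}).
\]
This holds trivially for bounded $\lambda$ too, and it is uniform for $(q,r)$ bounded in $C^2$. For $(q,r)=(1+\eps v,1+\eps\bar v)$, the remainder is holomorphic in complex $\eps$, $|\eps|\le1$, and vanishes at $\eps=0$. The Schwarz lemma improves its bound by a factor $|\eps|$. It remains to take the traceless part and use $|\Sigma|\ge C^{-1}d\,\jl^{-1}e^{L|\Im\lambda|}$.
\end{proof}

\section{The Bloch function for the Cauchy problem of the anomalous waves}\label{sec:bloch}

\subsection{A plane with holes}

At $t=0$ write $U=U_0+\eps U_1$. The first variation of $\tr M$ is $\tr(e^{LU_0}\int_0^LU_1dx)$, which vanishes because $v$ has zero mean. Hence, near $\lambda=\pm i$,
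\[
\det\LL=\frac{1-\frac14(\tr M)^2}{\Sigma^2}=\lambda^2+1+O(\eps^2).
\]
So $\det\LL$ has simple zeros $E=E_1+iE_2=i+O(\eps^2)$ and $\bar E$. Introduce the variable $z\in\CC\setminus\{0\}$ by
\[
\ell=\frac{z-z^{-1}}2,\qquad\mu=\frac{z+z^{-1}}2,\qquad\lambda=E_1+E_2\ell .
\]
Then $(\lambda-E)(\lambda-\bar E)=(E_2\mu)^2$ and $dz/z=d\ell/\mu$. The points $z$ and $-1/z$ have the same $\ell$; those with $\ell=\ell_j$ are $P_j$ and $Q_j$.

Let ${\cal D}$ be $\CC\setminus\{0\}$ with the following holes removed:
\begin{itemize}
\item the \emph{unstable holes} $|\ell-\ell_j|<\rho$, around $P_j$ and $Q_j$, for $j\le2N$;
\item the \emph{stable holes} $|\lambda\mp\lambda_n|<C_0\eps/n^2$, for $n>N$.
\end{itemize}
Here $\rho$ is a small constant. In particular the discs $|\ell-\ell_j|\le5\rho$ are disjoint and avoid $\RR$ and $\pm i$.

By Lemma \ref{lem:mon}, $\LL(\lambda,0)-U_0=O(\eps+\jl/C_0)$ on ${\cal D}$. For a large constant $C_0$ and small $\eps$ we thus have $|\det\LL/(E_2\mu)^2-1|<\frac12$ on ${\cal D}$. Near $\lambda=\pm i$ this follows from the maximum principle, the quotient being holomorphic there. Using the principal square root, set
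\[
\nu=E_2\mu\sqrt{\frac{\det\LL}{(E_2\mu)^2}},\qquad
\psi(z,t)=F(\lambda,t)\big(\nu-i\LL(\lambda,0)\big)\binom01 .
\]
These functions are holomorphic on ${\cal D}$. Since $\LL^2=-\nu^2$, relation (\ref{Lax}) gives
\begin{equation}\label{eigen}
\LL(\lambda,t)\psi=i\nu\psi .
\end{equation}
For $\rho\le|\ell-\ell_j|\le5\rho$, Lemma \ref{lem:mon} also gives
\begin{equation}\label{initial}
\psi(z,0)=(1,z)^T+O(\eps).
\end{equation}

The function to which we shall apply Cauchy's formula is
\begin{equation}\label{g}
g(z)=\frac{e^{-i\Omega t}\psi_1(z,t)}{R(z)},\qquad
\Omega=2E_2\mu(\lambda+E_1),\qquad
R=\prod_{k=1}^{2N}\Big(\frac{1-z/Q_k}{1-z/P_k}\Big)^{m_k}.
\end{equation}
Note that $R(0)=1$ and $R(\infty)=e^{i\Phi_0}$. Also $|R|=1$ on $\RR$, because $\overline{P_k}=Q_{k\pm N}$.

\subsection{The two infinities and the stable holes}

The preimage of the circle $|\lambda|=\pi(n+\frac12)/L$ consists of two loops, which tend to $z=0$ and $z=\infty$ as $n\to\infty$.

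\begin{lemma}\label{lem:stable}
On these loops $g$ tends uniformly to limits $g(0)$ and $g(\infty)$, with
\[
g(0)=1+O(\eta),\qquad g(\infty)=e^{-i\Phi_0}q(0,t)+O(\eta).
\]
The sum of $\oint|g|\,|dz/z|$ over the boundaries of all stable holes is $O(\eta)$.
\end{lemma}

\begin{proof}
Fix $\eps$ and $t$ while $n\to\infty$. On the loops $\LL=U+O(1/\lambda)$, so $\nu=\pm\lambda+O(1/\lambda)$, with the upper sign near $z=\infty$.

Near $z=\infty$, the first row of (\ref{eigen}) gives $\psi_1=(q/(2\lambda)+O(\lambda^{-2}))\psi_2$. The time equation becomes $\partial_t\psi_2=i(2\lambda^2+1+O(1/\lambda))\psi_2$, with $\psi_2(z,0)=2\lambda+O(1/\lambda)$. Thus $e^{-i(2\lambda^2+1)t}\psi_1\to q(0,t)$.

Near $z=0$, the second row gives $\psi_2=(-\bar q/(2\lambda)+O(\lambda^{-2}))\psi_1$. So $\partial_t\psi_1=-i(2\lambda^2+1+O(1/\lambda))\psi_1$, with $\psi_1(z,0)=q(0,0)+O(1/\lambda)$. Thus $e^{i(2\lambda^2+1)t}\psi_1\to q(0,0)=1+O(\eps)$.

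Finally, $\pm\Omega-2\lambda^2\to E_2^2-2E_1^2=1+O(\eps^2)$. This proves the first assertion.

On a circle $|\lambda\mp\lambda_n|=C_0\eps/n^2$ we have $|\psi(z,0)|\le Cn$, and $\|F\|\le e^{C\eps t}$ by (\ref{F}). At its center $\Omega$ is real and $|R|=1$, so on the circle $|e^{-i\Omega t}/R|\le Ce^{C\eps t}$. Moreover $|dz/z|\le C|d\lambda|/n$. The sum is therefore at most $C\eps e^{C\eps t}\sum n^{-2}$. If $\eps t\le1$, this is $O(\eps)$. If $\eps t>1$ and $\eta_0$ is small, then
\[
\eps e^{C\eps t}\le\eps^{1-C\eta_0}\le\sqrt\eps\le|\log\eps|^{-1}\le\eta.\qedhere
\]
\end{proof}

\section{The unstable part of the spectrum}\label{sec:unstable}

Let ${\cal K}$ be the compact set of those $z$ for which $2\rho\le|\ell-\ell_j|\le4\rho$ for some $j$, and let $G=\max_{\cal K}|g|$. This number is finite; a uniform bound will come in Section \ref{sec:proof}. Fix $j\le2N$, put $s=\ell-\ell_j$, and let $z=z(s)$, $|s|\le5\rho$, be the branch with $z(0)=P_j$.

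\begin{lemma}\label{lem:neck}
There are functions $H_j^\pm(s)$, holomorphic and $O(G)$ in $|s|\le2\rho$, such that
\begin{gather}
s\,g(z)=H_j^+(s)+O(\eta G),\qquad g(-1/z)=H_j^-(s)+O(\eta G),\qquad |s|=\rho,\label{holo}\\
H_j^+(0)=-\mu_j(1+P_j^2)X_j\,\big(1+O(\eta)\big)\,H_j^-(0).\label{glue}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{1. First order perturbation.} The matrix $T=\left(\begin{smallmatrix}1&1\\ z&-1/z\end{smallmatrix}\right)$ conjugates $U_0(\ell)$ to ${\rm diag}(i\mu,-i\mu)$. Since $\lambda=\ell+O(\eps^2)$ and $v$ has zero mean, variation of constants gives, at $t=0$,
\[
K(s):=\frac{s}{i\sin\mu L}\,T^{-1}\big(M-\tfrac12\tr M\big)T=\begin{pmatrix}s&\eps b(s)\\ \eps a(s)&-s\end{pmatrix}+O(\eps^2),
\]
where $K$ is holomorphic in $|s|\le5\rho$ and
\[
a=\frac{se^{-i\mu L}}{2\mu\sin\mu L}\int_0^L(z^2v-\bar v)e^{2i\mu x}dx,\qquad
b=\frac{se^{i\mu L}}{2\mu\sin\mu L}\int_0^L(\bar v-z^{-2}v)e^{-2i\mu x}dx .
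\]
Both prefactors equal $1/(2L\ell_j)$ at $s=0$. Hence
\[
a(0)=-\frac{P_j\alpha_j}{2\ell_j},\qquad b(0)=\frac{\beta_j}{2\ell_jP_j}.
\]
We take $\rho$ so small that $|a(s)|\ge|a(0)|/2$ in the disc.

\textbf{2. The annulus.} By Rouch\'e's theorem, $-\det K=s^2+O(\eps^2)$ has two zeros $s_\pm=O(\eps)$ in the disc. For $s=O(\eps)$ it equals $s^2+\eps^2a(0)b(0)+O(\eps^3)$, so $s_\pm=\pm\eps\sqrt{-a(0)b(0)}+O(\eps^2)$. Thus
\begin{equation}\label{delta}
s_0:=\frac{s_++s_-}2=O(\eps^2),\qquad
\delta:=\frac{(s_+-s_-)^2}{16}=-4\mu_j^4A_{jj}\,(1+O(\eps)).
\end{equation}
On the annulus $\zeta\zeta'=\delta$, $|\zeta|\le3\rho$, $|\zeta'|\le3\rho$, make the Joukowski substitution
\[
s=s_0+\zeta+\zeta',\qquad\text{for which}\qquad(s-s_+)(s-s_-)=(\zeta-\zeta')^2 .
\]
By the maximum principle, $-\det K=(s-s_+)(s-s_-)(1+O(\eps^2))$ in the disc. So $K$ has an eigenvalue $y=(\zeta-\zeta')(1+O(\eps^2))$ holomorphic on the annulus. The vector ${\bf e}=T(K_{11}+y,K_{21})^T$ is then an eigenvector of $M(\lambda,0)$, and the first component $\Psi$ of $F{\bf e}$ is holomorphic on the annulus.

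The part $|s|\ge\rho$ of the annulus has two ends. On the \emph{outer} end $\zeta=s+O(\eps^2)$ and ${\bf e}=2s[(1,z)^T+O(\eps)]$. On the \emph{inner} end $\zeta'=s+O(\eps^2)$ and ${\bf e}=\eps a[(1,-1/z)^T+O(\eps)]$. The eigenvalues of $K$ are distinct there, with eigenvectors near the two coordinate axes. By (\ref{eigen}) and (\ref{initial}), ${\bf e}$ is therefore an \emph{exact} multiple of $\psi(z,0)$ on the outer end, and of $\psi(-1/z,0)$ on the inner end. Consequently, however large $F$ is, we have on the respective ends
\begin{equation}\label{ends}
\Psi=2s\,\psi_1(z,t)(1+O(\eps)),\qquad \Psi=\eps a(s)\,\psi_1(-1/z,t)(1+O(\eps)).
\end{equation}

\textbf{3. Removal of the explicit factors.} The functions
\[
\Lambda_+(s)=2s^{m_j}R(z)e^{i\Omega(z)t},\qquad \Lambda_-(s)=\eps a(s)s^{-m_j}R(-1/z)e^{-i\Omega(z)t}
\]
are holomorphic and without zeros in $|s|\le4\rho$. Their logarithmic derivatives are $O(1+t)$, so an $O(\eps^2)$ shift of the argument changes them by a factor $1+O(\eta)$. Since $\Omega(-1/z)=-\Omega(z)$, it follows from (\ref{g}) and (\ref{ends}) that the holomorphic function
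\[
W=\frac{\zeta^{m_j}\Lambda_-(0)}{\Lambda_+(\zeta)\Lambda_-(\zeta')}\,\Psi
\]
satisfies, on the outer and inner ends respectively,
\begin{equation}\label{W}
W=s\,g(z)(1+O(\eta)),\qquad W=\kappa\,g(-1/z)(1+O(\eta)),
\end{equation}
where $\kappa=\delta^{m_j}\Lambda_-(0)/\Lambda_+(0)$. To compute $\kappa$, use $-2i\Omega(P_j)=\sigma_j+O(\eps^2)$ and
\[
\frac{R(-1/z)}{R(z)}=\prod_{k=1}^{2N}\Big[-\Big(\frac{z-P_k}{1+zP_k}\Big)^2\Big]^{m_k},\qquad
\frac{z-P_j}{1+zP_j}=\frac s{2\mu_j^2}+O(s^2).
\]
With (\ref{delta}), (\ref{AX}) and $1+P_j^2=2\mu_jP_j$, these give
\begin{equation}\label{kappa}
\kappa=\frac{\eps a(0)}2\,e^{\sigma_jt}\prod_{k=1}^{2N}A_{jk}^{m_k}\,(1+O(\eta))=-\mu_j(1+P_j^2)X_j\,(1+O(\eta)).
\end{equation}
By (\ref{size}), both $\kappa$ and $1/\kappa$ are $O(1/\eps)$. This is the reason for the choice $m_j=\lfloor w_j\rfloor$.

\textbf{4. The Laurent expansion.} Write $W=W_0+W_+(\zeta)+W_-(\zeta')$, where $W_\pm$ are power series without constant term. Put
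\[
H_j^+=W_0+W_+,\qquad H_j^-=(W_0+W_-)/\kappa .
\]
Then (\ref{glue}) follows from (\ref{kappa}). By (\ref{W}), $W=O(G)$ on $|\zeta|=3\rho$ and $W=O(|\kappa|G)$ on $|\zeta'|=3\rho$. Cauchy's inequalities for the coefficients give $H_j^\pm=O(G)$ in the disc of radius $2\rho$. At the outer point over $s$, $|s|=\rho$, we have $\zeta'=O(\eps^2)$, so
\[
W=H_j^+(\zeta)+O(\eps^2|\kappa|G)=H_j^+(s)+O(\eps G).
\]
At the inner point, likewise, $W/\kappa=H_j^-(\zeta')+O(\eps^2G/|\kappa|)=H_j^-(s)+O(\eps G)$. Together with (\ref{W}), this proves (\ref{holo}).
\end{proof}

\section{The linear system for the residues}\label{sec:linear}

\begin{lemma}\label{lem:linear}
The function $\tau_-$ has no zeros on ${\cal Y}$; hence ${\cal R}$ is bounded and Lipschitz there. If
\[
g_0(z)=1+\sum_{k=1}^{2N}\frac{r_kz}{z-P_k},\qquad r_j=-(1+P_j^2)X_j\big(g_0(Q_j)+f_j\big)\quad(j\le2N)
\]
for some $r,f\in\CC^{2N}$, then $|r|\le C(1+|f|)$ and $g_0(\infty)={\cal R}(Y)+O(|f|)$.
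\end{lemma}

\begin{proof}
For $Y\in{\cal Y}$ put
\[
{\cal C}_{jk}=\frac{1+P_j^2}{1+P_jP_k},\qquad {\cal M}_{jk}=(1-|Y_j|)\delta_{jk}+Y_j{\cal C}_{jk},\qquad\gamma_j=-(1+P_j^2)Y_j .
\]
By Cauchy's determinant formula, the principal minor of ${\cal C}$ indexed by $S$ is $\prod_{j,k\in S,\,j<k}A_{jk}$. Since ${\cal C}_{jk}-(1+P_j^2)=-P_jP_k{\cal C}_{jk}$, expansion in principal minors gives
\[
\tau_-=\det{\cal M},\qquad\tau_+=\det({\cal M}+\gamma{\bf 1}^T),\qquad{\bf 1}=(1,\dots,1)^T .
\]

Suppose ${\cal M}r=0$, and let $\chi(z)=\sum r_kz/(z-P_k)$. Then $(1-|Y_j|)r_j=\gamma_j\chi(Q_j)$. The numbers $1-|Y_j|$ and $\gamma_j$ do not vanish together, so $r_j=\gamma_j\upsilon_j$ and $\chi(Q_j)=(1-|Y_j|)\upsilon_j$ for some $\upsilon_j$. In the upper half plane, $\chi(z)\overline{\chi(\bar z)}/z^2$ has poles only at $P_j=\overline{Q_{j+N}}$ and $Q_j=\overline{P_{j+N}}$, $j\le N$. The residue theorem gives
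\[
\int_\RR\frac{|\chi(z)|^2}{z^2}\,dz=2\pi i\sum_{j=1}^N(1-|Y_j|)\,\upsilon_j\overline{\upsilon_{j+N}}\Big(\frac{\gamma_j}{P_j}+\frac{\overline{\gamma_{j+N}}}{Q_j}\Big)=0,
\]
because the two terms in parentheses are $-2\mu_jY_j$ and $2\mu_jY_j$. Hence $r=0$. So ${\cal M}$ is invertible, and ${\cal M}^{-1}$ is bounded on the compact set ${\cal Y}$.

After division by $1+|X_j|$, the equations of the lemma read $({\cal M}r)_j=\gamma_j(1+f_j)$. This gives the bound for $r$, and
\[
g_0(\infty)=1+{\bf 1}^T{\cal M}^{-1}\gamma+O(|f|)=\tau_+/\tau_-+O(|f|).\qedhere
\]
\end{proof}

\section{The solution in elementary functions}\label{sec:proof}

We now prove Theorem \ref{main}.

\textbf{The error estimate iii).} Suppose first that $\eta\le\eta_0$. Apply Cauchy's formula to the part of ${\cal D}$ between the two loops of Lemma \ref{lem:stable}, and let $n\to\infty$. For $\xi\in{\cal K}$, and also for $\xi=\infty$, we obtain
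\[
g(\xi)=g(0)+\sum_{\rm holes}\frac1{2\pi i}\oint g(z)\,\frac{\xi}{\xi-z}\,\frac{dz}z ,
\]
with counterclockwise contours, on which $\xi/(\xi-z)$ is uniformly bounded.

The stable holes contribute $O(\eta)$, by Lemma \ref{lem:stable}. By (\ref{holo}), the hole around $Q_j$ contributes $O(\eta G)$. The hole around $P_j$ contributes $r_j\xi/(\xi-P_j)+O(\eta G)$, where $r_j=H_j^+(0)/\mu_j$. With these $r_j$ in the definition of $g_0$,
\begin{equation}\label{gg0}
g=g_0+O(\eta(1+G))\qquad\text{on }{\cal K}\cup\{\infty\}.
\end{equation}

The function $g(-1/z(s))$ has the same mean on the circles $|s|=\rho$ and $|s|=2\rho$. Using (\ref{holo}) on the first and (\ref{gg0}) on the second, we get $H_j^-(0)=g_0(Q_j)+O(\eta(1+G))$. Thus (\ref{glue}) is the system of Lemma \ref{lem:linear}, with $f=O(\eta(1+G))$.

That lemma and (\ref{gg0}) give $G\le C+C\eta(1+G)$. If $\eta_0$ is small, it follows that $G=O(1)$. Hence $g(\infty)={\cal R}(Y)+O(\eta)$. By Lemma \ref{lem:stable} and translation invariance,
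\begin{equation}\label{final}
u(x,t)=e^{2it+i\Phi_0}\,{\cal R}(Y)+O(\eta).
\end{equation}
For $\eta>\eta_0$ this holds as well, since $u$ and ${\cal R}$ are bounded.

By (\ref{size}), $|Y_j|\le|X_j|\le C\eps^p$ if $st_j(t)=0$, and $1-|Y_j|\le|X_j|^{-1}\le C\eps^p$ if $st_j(t)=2$. So $Y^{st(t)}-Y=O(\eps^p)$. Since ${\cal R}$ is Lipschitz, (\ref{final}) and (\ref{mult}) give (\ref{error}). The estimate extends to the ends of $I$ by continuity.

\textbf{The partition ii).} By (\ref{w}), $w_j(t)$ is an increasing affine function with $w_j(0)\to0$ as $\eps\to0$. The times (\ref{times}) solve $w_j=n-1+(1\mp p)/2$. We have $h_j=n-\frac12$ on $(t^{(j)}_{2n-1},t^{(j)}_{2n})$ and $h_j=n$ on $(t^{(j)}_{2n},t^{(j)}_{2n+1})$, and $h_j$ is constant for $0\le t<t_1^{(j)}$. In ii), the constancy of $st(t)$ is understood with the two invisible values identified: when $w_j$ crosses an integer and $p<1$, the pair $(m_j,st_j)$ passes from $(n-1,2)$ to $(n,0)$. This leaves $\vec h$ and $J$, and so formula (\ref{ust}), unchanged. The statements about visibility follow from i).

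\textbf{The visibility criterion i).} Switching off the $j$-th mode replaces $Y$ by $Y'$, with $Y'_j=0$ or $Y_j'=Y_j/|Y_j|$. By (\ref{size}), $\vartheta=|Y_j-Y'_j|$ is comparable to $\eps^{|1-2\{w_j\}|}$, and $\vartheta\le1-C^{-1}$. The upper bound follows because ${\cal R}$ is Lipschitz.

For the lower bound write $\tau_\pm(Y)=(1-\vartheta)^2\tau_\pm(Y')+\vartheta\tilde\tau_\pm$, where $\vartheta\tilde\tau_\pm$ is the sum of the discarded terms. Then
\[
{\cal R}(Y)-{\cal R}(Y')=\vartheta\,\frac{\tilde\tau_+\tau_-(Y')-\tilde\tau_-\tau_+(Y')}{\tau_-(Y)\tau_-(Y')}.
\]
As $Y_k$ is proportional to $e^{-2i\mu_kx}$, the numerator is a trigonometric polynomial in $x$. It depends continuously on $\vartheta\in[0,1-C^{-1}]$ and on the values at $x=0$ of $Y_j/|Y_j|$ and of the other $Y_k$, $k\le N$. These parameters range over a compact set.

Each of the four sums in the numerator has exactly one nonzero term of lowest frequency. It is obtained by choosing $S\cap\{k,k+N\}=\{k\}$ for every $k\le N$ for which such terms occur; for the other $k$ there is only one choice. The lowest terms of the two products therefore differ by the factor $(-P_j^2)^{\pm1}\ne1$. So the numerator never vanishes identically, and by compactness the maximum of its modulus is bounded below. The denominator is bounded above, which completes the proof.\qed

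\end{document}
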